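\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tB}{\tilde B}
\newenvironment{proof}{\noindent{\it Proof.}\ }{\hfill$\Box$\medskip}

\title{One or two determining functionals for the stochastic\\
Navier--Stokes equations with arbitrary additive noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known criteria for linear functionals to be determining in probability
require more and more functionals as the Reynolds number grows. We show that
this growth disappears as soon as any additive noise is present.
For the 2D Navier--Stokes equations with no-slip boundary conditions, a smooth
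force and an arbitrary nonzero trace class noise, almost every linear functional,
together with the total wall friction, is determining in probability. The
friction is not needed unless the boundary consists of circles or the noise acts
only along steady Euler flows. There is no condition on the viscosity, on the
size of the force, or on the rank and strength of the noise.
\end{abstract}

\section{Introduction}

Foias and Prodi \cite{FP} and Ladyzhenskaya \cite{La} discovered that two
solutions of the 2D Navier--Stokes equations approach each other whenever
sufficiently many of their Fourier modes do. Their theorem has since been
extended to nodes, local averages and general linear functionals, see
\cite{JT,C3}. A central problem of this theory is to find how few functionals
are enough.

\medskip
For randomly forced equations the first results are in \cite{FL,BF,C5}.
Chueshov, Duan and Schmalfu{\ss} \cite{CDS} introduced functionals that are
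determining \emph{in probability}. Their main theorem concerns a bounded domain
with no-slip conditions, viscosity $\nu$, force $f$ and an additive white noise
whose covariance satisfies $\operatorname{tr}QA^2<\infty$, where $A$ is the
Stokes operator. It states that a set ${\cal L}$ is determining if its
completeness defect satisfies
\[
\varepsilon_{\cal L}^{-2}>16\,\nu^{-4}\|f\|_{V'}^2+
(\text{positive terms depending on }Q).
\]
By the min-max principle and Weyl's law, such a set has at least of order
$\nu^{-4}\|f\|_{V'}^2$ elements. Later estimates of Foias--Prodi type allow more
general noise \cite{KS,FZ,BFLZ}, but the number of functionals still tends to
infinity as $\nu\to0$.

\medskip
Generic functionals do better. Embedding theorems \cite{HuK}, combined with the
finite dimension of random attractors \cite{LR}, give a number proportional to
that dimension. For deterministic equations, Kalantarov, Kostianko and Zelik
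\cite{KKZ} proved that one generic \emph{polynomial} functional suffices if there
are finitely many equilibria. They also showed that large sets of equilibria are
an obstruction, and that linear functionals cannot replace polynomial ones in
their general setting. Ilyin, Kalantarov, Kostianko and Zelik \cite{IKKZ} use
functionals of the pressure, in a number proportional to the dimension of the
attractor, together with one value of the wall vorticity.

\medskip
We prove that for \emph{every} $Q\ne0$ of finite trace, every $\nu>0$ and every
smooth $f$, two linear functionals are determining in probability
(Theorem~\ref{main}). One is $(g,\cdot)_H$ for almost every $g$, and the other is
the integral of the vorticity over a boundary component. The first is enough by
itself unless all boundary components are circles or all directions of the noise
are steady Euler flows. The noise may be a single Brownian motion with any
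profile and any amplitude. In particular, we assume no bracket condition of the
kind used in \cite{AS,HM}, and the system need not be controllable or uniquely
ergodic. For $f=0$ we also give explicit functionals. Two of our hypotheses are
stronger than in \cite{CDS}: $Q$ is not zero and $f$ is smooth.

\medskip
Section~2 treats an abstract equation. The support theorem replaces the noise by
a scalar control, and a dimension count in the spirit of \cite{SYC,HuK,KKZ} shows
that a generic functional distinguishes two solutions unless their difference
stays in one finite dimensional space for all controls. Section~3 contains the
main new step, a rigidity property of such pairs for the Navier--Stokes
equations. It rests on Taylor expansions at the wall, on unique continuation
\cite{FaL,Fa}, and on the tangency of Lie brackets to reachable sets, which is
classical in control theory \cite{HK,AS}. The idea of adding a boundary
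functional to detect differences with constant wall vorticity is taken from
\cite{IKKZ}, where such differences arise for another reason.

\section{The existence of generic determining functionals}

Let $A$ be a positive self-adjoint operator with compact inverse in a separable
Hilbert space $H$ with norm $\|\cdot\|$. Put $V=D(A^{1/2})$ and
$\|\cdot\|_V=\|A^{1/2}\cdot\|$. We study
\begin{equation}\label{sde}
du+\nu Au\,dt=F(u)\,dt+dW,\qquad u(0)=x\in H,
\end{equation}
where $F:V\to V'$ and $W$ is a Wiener process in $H$ whose covariance $Q$ has
finite trace. Let $X_n=C([0,n];H)\cap L^2(0,n;V)$. An \emph{input} is an element
$Z\in X_n$ with $Z(0)=0$. The stochastic convolution
$Z_W(t)=\int_0^te^{-\nu(t-s)A}dW(s)$ is a Gaussian random input, and (\ref{sde})
is the case $Z=Z_W$ of
\begin{equation}\label{mild}
u(t)=e^{-\nu tA}x+\int_0^te^{-\nu(t-s)A}F(u(s))\,ds+Z(t).
\end{equation}
We make three assumptions.
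\begin{itemize}
\item[(H1)] Equation (\ref{mild}) has a unique solution in $X_n$, and it depends
continuously on $(x,Z)$.
\item[(H2)] For some $c>0$ and $\alpha\in[0,1/2]$,
\begin{equation}\label{lip}
\|A^{-\alpha}(F(u)-F(v))\|\le c(\|u\|_V+\|v\|_V)\|u-v\|_V,
\end{equation}
and the difference $w=u-v$ of two solutions with the same input satisfies
\begin{equation}\label{en}
\frac{d}{dt}\|w\|^2+\nu\|w\|_V^2\le c\|u\|_V^2\|w\|^2 .
\end{equation}
\item[(H3)] Every solution of (\ref{sde}) satisfies
$\sup_{t\ge0}\EE\big(\|u(t)\|^2+\int_t^{t+1}\|u\|_V^2\,ds\big)<\infty$.
\end{itemize}

For a pair $z=(x_1,x_2)\in H\times H$ we write $u,v$ for the solutions with these
initial values and a common input, and $w=u-v$. A linear functional is
\emph{admissible} if it is continuous on $D(A^\beta)$ for some
$0\le\beta<1-\alpha$. By (\ref{lip}) and the bound
$\|A^{\alpha+\beta}e^{-\nu tA}\|\le Ct^{-\alpha-\beta}$, the difference $w$
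belongs to $L^1(0,n;D(A^\beta))$ and depends continuously on $(z,Z)$ in this
space.

\begin{definition}
A finite set ${\cal L}$ of admissible functionals is determining in probability
if, for all $x_1,x_2\in H$, the solutions of (\ref{sde}) have the following
property. If
\begin{equation}\label{obs}
\int_t^{t+1}\max_{l\in{\cal L}}|l(w(s))|\,ds\to0\quad\text{in probability as }
t\to\infty,
\end{equation}
then $\|w(t)\|\to0$ in probability.
\end{definition}

In \cite{CDS} the integrand is squared. That hypothesis implies (\ref{obs}), so a
set which is determining in our sense is also determining in theirs.

Fix a vector $e$ in the closure of the range of $Q$. For a control
$h\in C_c^\infty(0,\infty)$ we denote by $u(t,h)$, $v(t,h)$, $w(t,h)$ the
solutions and their difference when $dW$ is replaced by $h(t)e\,dt$. We put
\[
E(z)=\operatorname{span}\{w(t,h):\ t>0,\ h\in C_c^\infty(0,\infty)\}.
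\]

\begin{definition}
A pair $z$ is frozen if $\dim E(z)<\infty$. It is ${\cal L}$-indistinguishable if
$l(w(t,h))=0$ for all $l\in{\cal L}$, all $h$ and almost all $t>0$.
\end{definition}

\begin{lemma}\label{limit}
The laws of $z(t)=(u(t),v(t))$, $t\ge1$, are tight in $H\times H$. If (\ref{obs})
holds, then every limit point of these laws as $t\to\infty$ is concentrated on
${\cal L}$-indistinguishable pairs.
\end{lemma}

\begin{proof}
By (H3), for each $t\ge1$ there is $s\in[t-1,t]$ such that $\EE\|z(s)\|_V^2\le C$.
By (H1), $z(t)$ is a continuous function of $t-s\in[0,1]$, of $z(s)$ and of an
input with a fixed law. Since $V\subset H$ is compact, tightness follows.

The function
\[
\rho(z)=\sum_{n\ge1}2^{-n}\,\EE\min\Big(1,\int_0^n\max_{l\in{\cal L}}|l(w(s))|\,ds\Big)
\]
is bounded and continuous. By the Markov property and (\ref{obs}),
$\EE\rho(z(t))\to0$. Hence every limit law is concentrated on $\{\rho=0\}$. If
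$\rho(z)=0$, the integral in the definition of $\rho$ vanishes, by continuity, for
all inputs in the support of the law of $Z_W$. This support is the closure of the
Cameron--Martin space \cite{Bo}. It therefore contains the inputs
$\int_0^te^{-\nu(t-s)A}h(s)e\,ds$.
\end{proof}

The next lemma is a version of the method of short trajectories \cite{MP}. For
$M\in\mathbb N$ let $K_{n,M}(Z)$ be the set of values $u(n)$ of all solutions of
(\ref{mild}) with
\begin{equation}\label{bounds}
\|u(0)\|^2<M,\qquad\int_0^n\|u\|_V^2\,ds<Mn .
\end{equation}

\begin{lemma}\label{cover}
There is $d(M)<\infty$ such that, for all $n\ge1$ and all inputs $Z$, the set
$K_{n,M}(Z)$ is a union of at most $e^{d(M)n}$ sets of diameter at most $e^{-n}$.
\end{lemma}

\begin{proof}
Sort the solutions by the integers $k_j=\lceil\int_{j-1}^j\|u\|_V^2\,ds\rceil$,
$j=1,\dots,n$. Their sum is at most $(M+1)n$, so there are at most $2^{(M+2)n}$
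classes. Fix a class and call $j$ good if $k_j\le2M+2$. At least half of the
indices are good.

Consider a family of solutions in this class with diameter $r>0$ at time $j-1$. By
(\ref{en}), its diameter at time $j$ is at most $e^{ck_j}r$. It is also at most
$e^{ck_j}$ times the diameter of the family in $L^2(j-1,j;H)$.

Let $j$ be good. By (\ref{en}) and (\ref{lip}), the differences of members of the
family, divided by $r$, are bounded in $L^2(j-1,j;V)$, and their time derivatives
are bounded in $L^1(j-1,j;V')$. The bounds do not depend on $j$, $n$, $Z$ or the
family. These functions thus lie in a fixed compact subset of $L^2(j-1,j;H)$
\cite[Corollary~4]{Si}. So, for any $\epsilon\in(0,1)$, the family splits into at
most $N=N(\epsilon,M)$ parts of diameter at most $\epsilon r$ in $L^2(j-1,j;H)$.

Splitting at each good index, we divide the class into at most $N^n$ families.
Their diameter at time $n$ is at most $2\sqrt M\,e^{c(M+1)n}\epsilon^{n/2}$, which
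is below $e^{-n}$ if $\epsilon$ is small.
\end{proof}

From now on $\mu$ is any centred Gaussian measure on $H$ with injective covariance
operator $S$.

\begin{theorem}\label{abstract}
Assume (H1)--(H3). Let ${\cal L}_0$ be a finite, possibly empty, set of admissible
functionals. Suppose that $x_1=x_2$ for every pair that is both frozen and
${\cal L}_0$-indistinguishable. Then ${\cal L}_0\cup\{(g,\cdot)_H\}$ is
determining in probability for $\mu$-almost every $g$.
\end{theorem}

\begin{proof}
1) Choose a sequence $(t_i,h_i)$ that is dense in
$(0,\infty)\times C_c^\infty(0,\infty)$, with the $L^2$ norm on controls. Put
$w_i(z)=w(t_i,h_i)$. By (\ref{en}), each $w_i$ is Lipschitz on bounded sets. By
(H1), the vectors $w_i(z)$ span a dense subspace of $E(z)$. For a finite set $I$ of
indices and a rational $\delta>0$ define the open sets
\begin{align*}
U_{I,\delta}&=\big\{z:\ \|z\|<1/\delta,\ \det\big((Sw_i(z),w_j(z))_H\big)_{i,j\in I}>\delta\big\},\\
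O_{I,\delta}^n(g)&=\big\{z\in U_{I,\delta}:\ \max_{i\in I}|(g,w_i(z))_H|<e^{-n}\big\}.
\end{align*}
A pair that is not frozen lies in sets $U_{I,\delta}$ with $|I|$ arbitrarily
large. For $z\in U_{I,\delta}$ the Gaussian vector $((g,w_i(z))_H)_{i\in I}$ has a
density bounded by $\delta^{-1/2}$. Therefore
\begin{equation}\label{small}
\mu\big\{g:\ \max_{i\in I}|(g,w_i(z))_H|\le r\big\}\le\delta^{-1/2}(2r)^{|I|}.
\end{equation}

2) Fix $M$, $I$, $\delta$ with $|I|>2d(M)$. Let $G_n$ be the set of $(g,Z)$ such
that $K_{n,M}(Z)\times K_{n,M}(Z)$ meets $O^n_{I,\delta}(g)$. This set is open,
because all its defining inequalities are strict.

Fix $Z$ and $R>0$. By Lemma~\ref{cover}, the part of
$K_{n,M}(Z)\times K_{n,M}(Z)$ inside $U_{I,\delta}$ is a union of at most
$e^{2d(M)n}$ sets of diameter at most $2e^{-n}$. Choose a point in each. If
$\|g\|\le R$ and $(g,Z)\in G_n$, then $\max_{i\in I}|(g,w_i(z))_H|\le Ce^{-n}$ at
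one of these points, with $C$ independent of $n$ and $Z$. So (\ref{small}) gives
\[
\mu\{g:\ \|g\|\le R,\ (g,Z)\in G_n\}\le C'e^{(2d(M)-|I|)n}.
\]
We integrate over the law of $Z_W$ and sum over $n$. By Fubini's theorem, for
$\mu$-almost every $g$,
\begin{equation}\label{rare}
\PP\big((g,Z_W)\in G_n\big)\to0\quad\text{as }n\to\infty .
\end{equation}
Fix $g$ such that this holds for all the countably many triples $(M,I,\delta)$
with $|I|>2d(M)$.

3) Suppose that (\ref{obs}) holds for ${\cal L}={\cal L}_0\cup\{(g,\cdot)_H\}$. Let
$\Pi$ be the limit of the laws of $z(t_k)$ along a sequence $t_k\to\infty$. Fix $M$
and finitely many pairs $(I,\delta)$ with $|I|>2d(M)$. Let $U$ and $O^n$ be the
unions of the corresponding sets $U_{I,\delta}$ and $O^n_{I,\delta}(g)$. By
Lemma~\ref{limit}, $\Pi$-almost every point of $U$ lies in the open set $O^n$.
Hence
\[
\Pi(U)\le\Pi(O^n)\le\liminf_{k\to\infty}\PP(z(t_k)\in O^n).
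\]
By (H3), both solutions, shifted from $[t_k-n,t_k]$ to $[0,n]$, satisfy
(\ref{bounds}) with probability at least $1-C/M$. Here $C$ does not depend on $k$,
$n$, $M$. The shifted input has the law of $Z_W$. Letting $n\to\infty$ and using
(\ref{rare}), we get $\Pi(U)\le C/M$.

We now exhaust all pairs $(I,\delta)$ with $|I|>2d(M)$, and then let $M\to\infty$.
It follows that $\Pi$-almost every pair is frozen. By Lemma~\ref{limit} and our
hypothesis, $\Pi$ is concentrated on the diagonal. This is true for every limit
law, so tightness gives $\|w(t)\|\to0$ in probability.
\end{proof}

\section{Application to the 2D Navier--Stokes equations with no-slip walls}

Let $D\subset\mathbb R^2$ be a bounded connected domain with $C^\infty$ boundary.
Let $H$ be the space of divergence free fields in $L^2(D)$ tangent to $\partial D$,
and $P$ the orthogonal projection onto $H$. Let $A=-P\Delta$ be the Stokes operator
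with no-slip conditions, and
\[
B(u,v)=P(u\cdot\nabla)v,\qquad\tB(u,v)=B(u,v)+B(v,u).
\]
We consider
\begin{equation}\label{ns}
du+(\nu Au+B(u,u))\,dt=f\,dt+dW,\qquad f\in H\cap C^\infty(\bar D),\quad
\operatorname{tr}Q<\infty .
\end{equation}
Properties (H1), (H3) and (\ref{en}) are standard \cite{BL,KS}. Inequality
(\ref{lip}) holds with $\alpha=1/8$, by H\"older's inequality and the embeddings
$V\subset L^8$ and $D(A^{1/8})\subset L^{8/3}$.

Fix a connected component $\Gamma$ of $\partial D$. Since
$D(A^{13/16})\subset H^{13/8}(D)$, the functional
\[
l_\Gamma(u)=\oint_\Gamma\curl u\,d\sigma
\]
is admissible. Up to a constant factor it is the total friction on $\Gamma$.

\medskip
We first collect some facts about fields near $\Gamma$. A \emph{no-slip field} is
an element of $H\cap C^\infty(\bar D)$ that vanishes on $\partial D$. We use
positively oriented coordinates $(\sigma,r)$, where $\sigma$ is arc length on
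$\Gamma$ and $r$ is the distance to $\Gamma$. A prime denotes $\partial_\sigma$.
With $\kappa$ the curvature and $J=1-\kappa r$,
\begin{equation}\label{lap}
\Delta=\partial_r^2-\kappa J^{-1}\partial_r+J^{-1}\partial_\sigma(J^{-1}\partial_\sigma).
\end{equation}
A smooth field $y$ has \emph{order at least $m$ with coefficient $b$} on an arc
$\gamma\subset\Gamma$ if
\[
\curl y=b(\sigma)r^m+O(r^{m+1})\quad\text{along }\gamma .
\]
It has \emph{order $m$} if, in addition, $b\not\equiv0$. The \emph{jet} $jy$ is the
Taylor series of $\curl y$ in $r$ along $\gamma$, and $y$ is \emph{flat} if $jy=0$.

\begin{lemma}\label{wall}
(a) Let $w,y$ be no-slip fields of orders at least $p,m$ with coefficients $a,b$.
Then $\tB(w,y)$ has order at least $p+m+1$. Its coefficient is
$\frac{p+m+2}{(p+1)(m+1)}L_{p,m}(a,b)$, where
\[
L_{p,m}(a,b)=\frac{m-p-1}{p+2}\,a'b+\frac{p-m-1}{m+2}\,ab'.
\]
(b) If $U$, $y$ and $\nu Ay+\tB(U,y)$ are no-slip fields, then
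$\oint_\Gamma\partial_r\curl y\,d\sigma=0$.

\noindent
(c) Let $U(t),y(t)$ be no-slip fields, smooth in $t$ on an open interval, with
$\partial_ty+\nu Ay+\tB(U,y)=0$. If $y(t)$ is flat on a fixed arc for all $t$, then
$y=0$.
\end{lemma}

\begin{proof}
(a) Near $\Gamma$ write $w=\nabla^\perp\psi$ and $y=\nabla^\perp\chi$, where $\psi$
and $\chi$ vanish on $\Gamma$ together with their gradients. Put $\xi=\Delta\psi$
and $\zeta=\Delta\chi$. Then
\begin{equation}\label{curl}
J\curl\tB(w,y)=\psi_\sigma\zeta_r-\psi_r\zeta_\sigma+\chi_\sigma\xi_r-\chi_r\xi_\sigma .
\end{equation}
By (\ref{lap}), the leading terms of $\psi$ and $\chi$ are
$\frac{ar^{p+2}}{(p+1)(p+2)}$ and $\frac{br^{m+2}}{(m+1)(m+2)}$. Substituting them
in (\ref{curl}) gives the claim.

(b) On $\Gamma$ the convective terms vanish, so $\nu\Delta y=\nabla\pi$ there for a
single-valued pressure $\pi$. Hence $\Delta y=\nabla^\perp\curl y$ has zero
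circulation along $\Gamma$.

(c) The field $y$ and the pressure gradient vanish to infinite order on the arc.
Normalise the pressure to be zero there. Extend $y$ and the pressure by zero across
the arc, and extend $U$ smoothly. We obtain a solution of the linearised
Navier--Stokes system with smooth coefficients in a larger connected domain. It
vanishes on a fixed open subset for all $t$. By the unique continuation theorem of
\cite{FaL,Fa}, such a solution is zero; see also \cite{BIY}.
\end{proof}

\medskip
We turn to frozen pairs. Until the end of Proposition~\ref{rigid} we fix
$e\in H\setminus\{0\}$ and a frozen pair $z$ with $x_1\ne x_2$.

A \emph{parameter} is a pair $(t,h)$ with $h\in C_c^\infty(0,t)$, so that the
control is switched off near time $t$. The uncontrolled solution map is smooth from
$(0,\infty)\times H$ to $D(A)$ \cite{He,Te}. By elliptic regularity for
$\nu Au=f-B(u,u)-\partial_tu$, it is smooth into every $H^m(D)$. The controlled
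solution depends smoothly on $h$ with values in $H$. Consequently $u(t,h)$ and
$v(t,h)$ are no-slip fields, and they are smooth with values in $C^\infty(\bar D)$
along each finite dimensional family of parameters $(t,h+\sum s_ik_i)$. No
regularity of $e$ is needed for this. We call a set of parameters \emph{open} if it
is open along each such family.

Let $E\subset E(z)$ be the span of the fields $w(t,h)$ over all parameters. They
satisfy
\begin{equation}\label{weq}
\partial_tw+\nu Aw+\tB(\bar u,w)=0,\qquad\bar u=(u+v)/2 .
\end{equation}
Suppose that all of them have order at least $n\ge2$ on $\Gamma$. The coefficient
of $r^{n-2}$ in the curl of (\ref{weq}) then shows that they have order at least
$n+1$. So they are all flat, and Lemma~\ref{wall}(c) with $h=0$ gives $x_1=x_2$,
which is excluded. Hence the least order $p$ of the fields $w(t,h)$ on $\Gamma$ is
$0$ or $1$. We write $a=a(t,h)$ for the coefficient of $r^p$ in $\curl w(t,h)$.

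For $k\in C_c^\infty(0,t)$ we define the \emph{response}
\[
(y,\eta)=\frac{d}{ds}\Big|_{s=0}(v,w)(t,h+sk).
\]
The responses form a linear space ${\cal R}(t,h)$, and $\eta\in E$. To the right of
the supports of $h$ and $k$ we have ${\cal D}(y,\eta)=0$, where
\begin{equation}\label{D}
{\cal D}(y,\eta)=\big(\partial_ty+\nu Ay+\tB(v,y),\ \
\partial_t\eta+\nu A\eta+\tB(u,\eta)+\tB(w,y)\big).
\end{equation}

\begin{lemma}\label{jets}
Let a parameter $(t,h)$ and a closed arc $\gamma\subset\Gamma$ satisfy one of the
following conditions:
\begin{itemize}
\item[(I)] $aa'\neq0$ at every point of $\gamma$;
\item[(II)] $p=0$, $a$ is a nonzero constant, and $\kappa'\ne0$ at every point of
$\gamma$.
\end{itemize}
Then the jets $jy$ on $\gamma$ of the responses at $(t,h)$ form a space of
dimension at most $4\dim E+4$.
\end{lemma}

\begin{proof}
1) The controls $k$ with $\partial_t^i\eta(t)=0$ for $i=0,\dots,3$ form a subspace
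of codimension at most $4\dim E$. For these controls (\ref{D}) gives, at time $t$,
\begin{equation}\label{three}
\partial_t^i\tB(w,y)=0,\qquad i=0,1,2 .
\end{equation}
If $y$ has order at least $m$ on $\gamma$ with coefficient $b$, it follows that
$L_{p,m}(a,b)=0$. This is a nonsingular linear differential equation of first order
for $b$, unless $(p,m)=(1,0)$. In that case (I) holds and the equation gives $b=0$.
So $b$ always lies in a space of dimension at most one. After imposing at most four
more linear conditions on $k$, we may assume that $y$ has order at least $4$. It
remains to prove that such a $y$ is flat.

Suppose that $y$ has finite order $m\ge4$. Put $\zeta=\curl y$ and $m_i=m-2i$. By
(\ref{D}) and Lemma~\ref{wall}(a),
\begin{equation}\label{heat}
\partial_t^{i+1}\zeta=\nu\Delta\partial_t^i\zeta+O(r^{m_i+1}),\qquad i=0,1 .
\end{equation}
Thus $\partial_t^iy$ has order $m_i$ for $i\le2$, and its coefficient is a positive
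multiple of $b$. The time derivatives of $w$ have order at least $p$. Hence
Leibniz' rule in (\ref{three}) shows that
\begin{equation}\label{lead}
\tB(w,\partial_t^iy)\ \text{ has order at least }\ p+m_i+3,\qquad i=0,1,2 .
\end{equation}

2) Assume (I). By (\ref{lead}), $L_{p,m}(a,b)=L_{p,m-2}(a,b)=0$. This is a linear
system for $(a'b,ab')$ with determinant
\[
-\frac{2(m-p-1)^2+4m}{m(m+2)(p+2)}\ne0 .
\]
So $a'b=0$ and therefore $b=0$, a contradiction.

3) Assume (II). Now $L_{0,m}(a,b)=0$ means that $b$ is constant. We write
\[
\partial_t^i\zeta=b_i\big(r^{m_i}+\theta_i(\sigma)r^{m_i+1}\big)+O(r^{m_i+2})
\]
with constants $b_i\ne0$. From (\ref{heat}) and (\ref{lap}) we obtain
\begin{equation}\label{theta}
(m_i+1)\theta_i-(m_{i+1}+1)\theta_{i+1}=\kappa,\qquad i=0,1 .
\end{equation}
Expand the vorticity and the stream function of $w$ as
\[
\xi=a+a_1(\sigma)r+O(r^2),\qquad\psi=\tfrac a2r^2+a_2(\sigma)r^3+O(r^4).
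\]
In (\ref{curl}) for the pair $(w,\partial_t^iy)$, the coefficient of $r^{m_i+2}$ is
\[
b_i\Big(m_ia_2'-a\theta_i'-\frac{a_1'}{m_i+1}\Big).
\]
It vanishes by (\ref{lead}). So $a(m_i+1)\theta_i'=m_i(m_i+1)a_2'-a_1'$ for
$i=0,1,2$. We subtract consecutive identities and use (\ref{theta}). This gives
\[
a\kappa'=(4m_i-2)a_2',\qquad i=0,1 .
\]
Since $m_0\ne m_1$, we get $a_2'=0$ and then $\kappa'=0$, a contradiction.
\end{proof}

The next lemma shows that a bound on the jets of the responses strongly restricts
$e$. A \emph{steady Euler field} is a no-slip field $y$ with $B(y,y)=0$.

\begin{lemma}\label{finite}
Suppose that, for a fixed arc $\gamma$, the jets $jy$ of the responses form a space
of dimension at most $N$ at each point of a nonempty open set ${\cal U}$ of
parameters. Then $e$ is a steady Euler field, and $a$ is constant on $\Gamma$ for
some parameter in ${\cal U}$.
\end{lemma}

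\begin{proof}
1) \emph{The responses form a finite dimensional space.} Fix $(t_0,h)\in{\cal U}$
and finitely many controls $k_i\in C_c^\infty(0,t_0)$. Let ${\cal Y}$ be the span
of the corresponding functions $t\mapsto y_i(t)$ on a small interval around $t_0$.
The rank of the map $y\mapsto jy(t)$ on ${\cal Y}$ is bounded and lower
semicontinuous in $t$. It is therefore locally constant on a dense open set.

Let $t_1$ belong to this set. Renumber so that $jy_1(t),\dots,jy_n(t)$ is a basis
of the range for $t$ near $t_1$. For $y\in{\cal Y}$ there are smooth functions
$c_i(t)$ such that $\tilde y=y-\sum_{i\le n}c_iy_i$ is flat for $t$ near $t_1$.
Then
\[
\partial_t\tilde y+\nu A\tilde y+\tB(v,\tilde y)=-\sum_{i\le n}\dot c_iy_i
\]
is flat as well. So the $c_i$ are constant, and $\tilde y=0$ by
Lemma~\ref{wall}(c). We conclude that
\begin{equation}\label{inj}
j\ \text{ is injective on }\ \{y(t_1):y\in{\cal Y}\}.
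\end{equation}
In particular this space has dimension at most $N$. By lower semicontinuity the
same bound holds at $t_0$. The controls $k_i$ were arbitrary, so
$\dim{\cal R}\le N+\dim E$ throughout ${\cal U}$.

The first component of a response equals $\int_0^tk(s)\Phi(t,s)e\,ds$, where $\Phi$
is the evolution operator of the equation linearised at $v$. The same formula,
with the linearisation at $u$, gives $y+\eta$. If $k$ approximates the Dirac mass
at $t$ from the left, then $(y,\eta)\to(e,0)$ in $H\times H$. Finite dimensional
spaces are closed, so $(e,0)\in{\cal R}(t,h)$ on ${\cal U}$. In particular, $e$ is
a no-slip field.

2) \emph{Brackets.} Choose $(t_0,h)\in{\cal U}$ at which $\dim{\cal R}$ is maximal,
and controls $k_i$ whose responses form a basis of ${\cal R}(t_0,h)$. Put
$q(t,s)=(v,w)(t,h+\sum s_ik_i)$ and $\partial_i=\partial/\partial s_i$. For $(t,s)$
in a small neighbourhood $\Sigma$ of $(t_0,0)$, the vectors $\partial_iq$ are
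independent. By maximality they span ${\cal R}$.

A \emph{section} is a function $X=\sum X_i\partial_iq$ with smooth scalar
coefficients $X_i$ on $\Sigma$. We write $\partial_X=\sum X_i\partial_i$. Since
${\cal D}\partial_iq=0$, the operator ${\cal D}$ maps sections to sections. For two
sections $X$ and $\tilde X$, the symmetry of second derivatives gives
\begin{equation}\label{bracket}
\partial_X\tilde X-\partial_{\tilde X}X=
\sum_i(\partial_X\tilde X_i-\partial_{\tilde X}X_i)\,\partial_iq .
\end{equation}

Let $Y$ be the space of fields $y$ such that the constant function $(y,0)$ is a
section. It is finite dimensional and contains $e$. For $y,\tilde y\in Y$ apply
(\ref{bracket}) to
\[
X=(y,0),\qquad
\tilde X={\cal D}(\tilde y,0)=\big(\nu A\tilde y+\tB(v,\tilde y),\ \tB(w,\tilde y)\big).
\]
We have $\partial_{\tilde X}X=0$, $\partial_Xv=y$ and $\partial_Xw=0$. So
$\partial_X\tilde X=(\tB(y,\tilde y),0)$ is a section. Hence $\tB(Y,Y)\subset Y$.

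3) \emph{The field $e$ is steady.} Let $Y_n\subset Y$ consist of the fields of
order at least $n$ on $\Gamma$. By (\ref{inj}), no nonzero element of $Y$ is flat.
Thus $Y_n=\{0\}$ for large $n$. Solve the ordinary differential equation
$\dot y=-B(y,y)$ in $Y$ with $y(0)=e$. By Lemma~\ref{wall}(a) and induction, the
$n$-th time derivative of $y$ lies in $Y_n$. So $y$ is a polynomial in time. Its
norm is conserved, so it is constant. This proves $B(e,e)=0$.

Let $m$ be the order of $e$ on $\Gamma$ and $b$ its coefficient. From
$L_{m,m}(b,b)=0$ we get $bb'=0$, so $b$ is a nonzero constant. The first component
$\hat y=\nu Ae+\tB(v,e)$ of the section ${\cal D}(e,0)$ is a no-slip field. By
Lemma~\ref{wall}(b), $m\ne1$.

4) \emph{The coefficient $a$ is constant on $\Gamma$.} Let $E_0\subset E$ be the
span of the values of $w$ on $\Sigma$. It contains the second components of all
sections. The second component of ${\cal D}(e,0)$ is $\hat\eta=\tB(w,e)$. Therefore
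$\tB(\cdot,e)$ maps $E_0$ into itself. We claim:
\begin{quote}
$(*)$ if $\eta\in E_0$ has order at least $n\ne m-1$ with coefficient $\phi$, then
$\phi$ is constant.
\end{quote}
Indeed, apply $\tB(\cdot,e)$ to $\eta$ successively $i$ times. By
Lemma~\ref{wall}(a) we get an element of $E_0$ of order at least $n+i(m+1)$, whose
coefficient is a nonzero multiple of $\partial_\sigma^i\phi$. Fields of different
orders are linearly independent, so $\partial_\sigma^i\phi=0$ for some $i$. As
$\phi$ is periodic, it is constant.

If $p\ne m-1$, then $(*)$ applies to $w$ and we are done. Otherwise $p=1$ and
$m=2$, because $p\le1$ and $m\ne1$. Then $\hat y$ has order $0$ with coefficient
$-2\nu b$. Since $L_{1,2}(a,b)=0$, the field $\hat\eta$ has order at least $5$
throughout $\Sigma$. The second component of ${\cal D}^2(e,0)$ is
\[
\partial_t\hat\eta+\nu A\hat\eta+\tB(u,\hat\eta)+\tB(w,\hat y)\in E_0 .
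\]
The first three terms have order at least $3$. The last has order at least $2$, and
its coefficient is a nonzero multiple of $a'$. By $(*)$ with $n=2$, the function
$a'$ is constant. Hence $a'=0$.
\end{proof}

\begin{proposition}\label{rigid}
Let $e\ne0$, and let $z$ be a frozen pair with $x_1\ne x_2$. Then $\curl w(t,h)$ is
constant on $\Gamma$ for every parameter, and this constant is nonzero for some
parameter. Moreover, $\Gamma$ is a circle or $e$ is a steady Euler field.
\end{proposition}

\begin{proof}
Suppose that $a$ is not constant for some parameter. Then condition (I) holds on
some closed arc for a nonempty open set ${\cal U}$ of parameters. By
Lemmas~\ref{jets} and~\ref{finite}, $a$ is constant for some parameter in
${\cal U}$, which contradicts (I). So $a$ is always constant.

By the definition of $p$, the set ${\cal U}=\{a\ne0\}$ is nonempty, and it is open.
If $p=1$, then (\ref{weq}) and Lemma~\ref{wall}(b) give $a=0$ for all parameters.
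Hence $p=0$, which proves the first assertion. If $\Gamma$ is not a circle, then
$\kappa'\ne0$ on some closed arc, and (II) holds on ${\cal U}$. The same two lemmas
show that $e$ is a steady Euler field.
\end{proof}

We can now state the main result.

\begin{theorem}\label{main}
Consider (\ref{ns}) with any $\nu>0$, any $f\in H\cap C^\infty(\bar D)$ and any
covariance $Q\ne0$ of finite trace in $H$. Let $\mu$ be a centred Gaussian measure
on $H$ with injective covariance.
\begin{itemize}
\item[(i)] For every boundary component $\Gamma$ and $\mu$-almost every $g$, the two
functionals $(g,\cdot)_H$ and $l_\Gamma$ are determining in probability.
\item[(ii)] Suppose that some boundary component is not a circle, and that the
closure of the range of $Q$ contains a vector which is not a steady Euler field.
Then, for $\mu$-almost every $g$, the single functional $(g,\cdot)_H$ is
determining in probability.
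\end{itemize}
\end{theorem}

\begin{proof}
For (i), take any $e\ne0$ in the range of $Q$. If a pair is
$\{l_\Gamma\}$-indistinguishable, then by continuity $l_\Gamma(w(t,h))=0$ for all
parameters. If it is also frozen, Proposition~\ref{rigid} gives $x_1=x_2$. So
Theorem~\ref{abstract} applies with ${\cal L}_0=\{l_\Gamma\}$.

For (ii), choose $\Gamma$ and $e$ as in the hypothesis. By Proposition~\ref{rigid}
there is no frozen pair with $x_1\ne x_2$. So Theorem~\ref{abstract} applies with
${\cal L}_0=\emptyset$.
\end{proof}

When the force is purely random, the functionals can be chosen explicitly and
independently of $\nu$ and $Q$. The proof uses the Dirichlet quotient argument of
Foias and Saut \cite{FS}.

\begin{proposition}\label{explicit}
Let $f=0$, and let ${\cal L}$ be a finite set of admissible functionals whose common
kernel contains no eigenfunction of $A$. Then ${\cal L}$ is determining in
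probability for every $\nu>0$ and every $Q$ of finite trace.
\end{proposition}

\begin{proof}
By Lemma~\ref{limit} it suffices to exclude an ${\cal L}$-indistinguishable pair
with $x_1\ne x_2$. Take $h=0$ and a time $t_0>0$ with $w(t_0)\ne0$. As long as
$w\ne0$, put $\hat w=w/\|w\|$ and $\Lambda=\|\hat w\|_V^2$. Equation (\ref{weq})
gives
\[
\dot\Lambda+\nu\|(A-\Lambda)\hat w\|^2\le\nu^{-1}\|\tB(\bar u,\hat w)\|^2
\le C\|A\bar u\|^2\Lambda .
\]
For unforced solutions $\int_{t_0}^\infty\|A\bar u\|^2dt<\infty$. So $\Lambda$ is
bounded. It follows that $w$ does not vanish after $t_0$ and that
$\int_{t_0}^\infty\|(A-\Lambda)\hat w\|^2dt<\infty$. Along a sequence of times,
$\hat w$ therefore converges in $D(A)$ to an eigenfunction of $A$. This
eigenfunction lies in the common kernel of ${\cal L}$, a contradiction.
\end{proof}

For instance, suppose that the Stokes spectrum is simple, as it is for generic
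domains \cite{OZ}. Then $g=\sum_j2^{-j}e_j$ gives a determining functional for
$f=0$, where $(e_j)$ is an orthonormal eigenbasis.

\begin{remark}
{\rm By Lemma~\ref{wall}(a), a steady Euler field has constant vorticity on each
boundary component. So the condition on the noise in Theorem~\ref{main}(ii) holds,
for example, if one smooth profile of the noise has nonconstant vorticity on some
component.

Nontrivial frozen pairs do exist in a disc. If $f$, $e$, $x_1$ and $x_2$ are
circular flows and $x_1-x_2$ is a Stokes eigenfunction, then $\dim E(z)=1$. In a
disc of radius $R$ centred at the origin, the angular momentum
$l(w)=\int_Dx^\perp\cdot w\,dx$ satisfies $\frac{d}{dt}l(w)=\nu R\,l_\Gamma(w)$.
It can therefore replace $l_\Gamma$ in Theorem~\ref{main}(i), and then both
functionals are continuous on $H$.}
\end{remark}

\begin{remark}
{\rm The exceptional set of vectors $g$ in Theorem~\ref{main} may depend on $\nu$,
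$f$ and $Q$, but it does not depend on the initial conditions. The proof gives no
rate of convergence. The theorem says nothing about $Q=0$, where the criterion of
\cite{CDS} remains valid. We do not know whether the second functional is ever
necessary, or whether the smoothness of $f$ can be relaxed to $f\in H$.}
\end{remark}

\end{document}
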